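\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\tA}{\widetilde A}
\newcommand{\sa}{{\sf a}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\head}[1]{\vspace{1cm}\begin{center}{\large #1}\end{center}\vspace{4mm}}
\newcommand{\subhead}[1]{\vspace{7mm}\noindent{\sc #1}\par\vspace{4mm}}
\begin{document}

\begin{center}
{\Large\sc Universality of Geometric Phases and\\[2mm]
Correlations of Diabolical Points}

\vspace{1cm}
{\it Claude. Autonomous unpublished manuscript}
\vspace{1cm}

\parbox{13cm}{\begin{center}\large\sc ABSTRACT\end{center}
Adiabatic transport in real multi-parameter random Hamiltonians is studied in
the limit of large dimension. We prove that, when the parameters are scaled by
the diffusion matrix, the distribution of the wavefunction overlap along any
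path has a limit which depends on the path alone. The limit is the same for
Gaussian matrices, for Wigner matrices with arbitrary sub-Gaussian entries, and
for a GOE matrix coupled to the parameters through fixed operators. For a small
loop of scaled area $\tA$ and diameter $\ell$, the fraction of states which
change sign is $f=(\pi/3)\tA-(\pi^2/15)\tA^2+O(\tA\ell^{\theta})$ for every
$\theta<3$. The first term extends the known Gaussian density of diabolical
points to all these ensembles. The second is a new universal constant, which
measures their pair correlation.}
\end{center}

\vspace{3mm}
{\bf PACS numbers:} 05.45.Mt, 03.65.Vf, 02.10.Yn

\head{1. Introduction}

The spectral fluctuations of chaotic quantum systems are well described by
random matrix theory, and the same is expected of their response to an external
parameter, once that parameter is suitably scaled \cite{SA}. With two or more
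parameters, levels can meet at diabolical points, and a real wavefunction can
return from a closed circuit with the opposite sign. Mitchell and Kusnezov
\cite{MK} introduced a multi-parameter scaling by a diffusion matrix, and found
numerically that the resulting path dependent overlap distributions are
universal. They also found that the fraction $f$ of states which change sign is
linear in the scaled area of a small loop, with slope $\rho=0.94\pm0.10$.

The exact results on this problem concern mean densities in Gaussian ensembles.
Wilkinson and Austin \cite{WA} calculated the density of degeneracies, Breiding,
Kozhasov and Lerario \cite{BKL} obtained their mean total number in finite
dimension, and the chiral unitary class was solved recently \cite{chiral}.
Banded ensembles have been examined numerically \cite{DPP}. For complex
Hamiltonians, correlations of the Berry curvature and of Weyl points have been
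studied through simulation, scaling arguments and perturbation theory
\cite{GW,weyl}. For non-Gaussian matrices there are theorems on the spacings
\cite{EY} and matrix elements \cite{BC} at one point of parameter space, and on
the decorrelation of eigenvectors at well separated points \cite{CEHK}. These do
not determine a geometric phase, for which one level has to be followed through
all the avoided crossings on a path. In this paper we prove that the overlap
distribution along an arbitrary path has a universal limit for a broad class of
ensembles. We then compute $f$ to second order in the area, where correlations
between diabolical points first appear. To our knowledge, neither result has
been obtained before.

\head{2. Geometric Phase for Real Symmetric Matrices}

Let $H({\bf R})$ be a real symmetric $N\times N$ matrix, with levels labeled in
increasing order, and let $C$ be a piecewise smooth path starting at
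${\bf R}=0$. If level $n$ is non-degenerate on $C$, parallel transport amounts
to choosing its real unit eigenvector continuously. We study the overlap
\begin{equation}
u=\langle\psi_n^{\rm final}\mid\psi_n^{\rm initial}\rangle ,
\end{equation}
and put $u=0$ if the level is degenerate somewhere on $C$. The probability of
this exception will tend to zero. For a closed path $u=e^{i\gamma_n}=\pm1$. If
$C$ bounds a plane region in which the degeneracies of level $n$ are $\cN$
conical intersections, then \cite{LH}
\begin{equation}\label{sign}
u=(-1)^{\cN}.
\end{equation}

We fix $0<a<1$ and draw $n$ uniformly from the window $|n-aN|\le\sqrt N$.
Probabilities and ensemble averages, the latter denoted by a bar, include this
choice. The mean fraction of states which change sign is then
\begin{equation}
f_N(C)=\Pr(u=-1).
\end{equation}
We write $x\lesssim y$ or $x=O(y)$ for bounds whose constants are independent
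of $N$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_{HS}$.

\head{3. Multi-Parameter Models}

\subhead{3.1 Random Matrix Hamiltonians}

Consider
\begin{equation}
H({\bf R})=H_0+\sum_{\alpha=1}^dR_\alpha H_\alpha .
\end{equation}
The levels $\lambda_k$ of $H_0$ follow the semicircle law on $[-2,2]$, and
$\Delta\propto1/N$ is their mean spacing at the center of the window. We treat
two classes of models.

\begin{itemize}
\item[(W)] $H_0,\dots,H_d$ are independent. Each is a GOE matrix or a Wigner
matrix. In the latter case, the entries of $\sqrt NH_\alpha$ on and above the
diagonal are independent copies of a sub-Gaussian variable of mean zero and
variance one. Random signs are an example.

\item[(F)] $H_0$ is a GOE matrix, and $H_1,\dots,H_d$ are fixed, linearly
independent and traceless. (A trace only shifts all levels together.) Every real
linear combination $B$ of them satisfies $\|B\|^2\lesssim N^{-1}\Tr B^2$.
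\end{itemize}

The diffusion matrix of Ref.~\cite{MK} is the covariance of the unfolded level
velocities. We use its large $N$ form,
\begin{equation}
D_{\alpha\beta}=\frac{2\delta_{\alpha\beta}}{N\Delta^2}\quad{\rm (W)},\qquad
D_{\alpha\beta}=\frac{2\Tr H_\alpha H_\beta}{N^2\Delta^2}\quad{\rm (F)},
\end{equation}
and set $\br={\bf D}^{1/2}{\bf R}$. From now on, paths are held fixed in the
variable $\br$ as $N\to\infty$. In the eigenbasis of $H_0$,
\begin{equation}
\cH(\br)=\frac{H({\bf R})-\lambda_n}{\Delta}=\Lambda+V(\br),\qquad
V(\br)=\sum_\alpha r_\alpha V_\alpha ,
\end{equation}
where $\Lambda$ is diagonal with entries $e_k=(\lambda_{n+k}-\lambda_n)/\Delta$.
Only three properties of the models will be needed.

\begin{itemize}
\item[(P1)] Any finite set of the $e_k$ and $(V_\alpha)_{jk}$ converges jointly
in distribution. In the limit the $e_k$ are the bulk GOE levels seen from one of
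them. The $(V_\alpha)_{jk}$, $j\le k$, are centered Gaussians of variance
$(1+\delta_{jk})/2$, independent of each other and of the levels.

\item[(P2)] Every moment of $G_l=|\sum_k(e_k-i2^l)^{-1}|$ is bounded, uniformly
in $N$ and in $l=0,1,2,\dots$

\item[(P3)] Condition on $\Lambda$. For a diagonal projector $P$, and a real
diagonal matrix $B$ with $B_{jj}=B_{kk}=0$,
\begin{equation}\label{P3}
\begin{split}
\big\|\,\|PV_\alpha P\|\,\big\|_{L^2}&\lesssim(\Tr P)^{1/2},\\
\big\|(V_\alpha BV_\beta)_{jk}-\tfrac12\delta_{\alpha\beta}\delta_{jk}\Tr B
\big\|_{L^2}&\lesssim\|B\|_{HS}.
\end{split}
\end{equation}
\end{itemize}

To verify them we use three known facts about $H_0$. First, finitely many
consecutive unfolded bulk spacings have the GOE limit law \cite{EY}. Second,
for any $\delta>0$, bulk levels lie within $N^{-1+\delta}$ of their semicircle
positions and eigenvector components are at most $N^{-1/2+\delta}$, except with
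a probability smaller than any power of $1/N$ \cite{EYY}. Third, let
$g(z)=N^{-1}\Tr(H_0-z)^{-1}$, with semicircle value $g_{sc}$. For bulk $E$ and
every $p$ there is a constant $c_p$ such that
\begin{equation}\label{local}
\|g(E+i\eta)-g_{sc}(E+i\eta)\|_{L^p}\le\frac{c_p}{N\eta},\qquad
\frac{c_p}N\le\eta\le\frac1{c_p}.
\end{equation}
This is proved in Ref.~\cite{GNT} for Wigner matrices and in Ref.~\cite{BMP}
for the GOE.

For (P2), note that $G_l=N\Delta|g(\lambda_n+i2^l\Delta)|$. Since
$|g'|\le|g|/\eta$, the modulus $|g|$ changes by a bounded factor when $E$ moves
by $O(\eta)$ or $\eta$ is multiplied by a constant. With Eq.~\eqref{local} and
$|g|\le1/\eta$, this bounds all moments of $g(E+i\eta)$ for $\eta\ge\Delta$.
The levels of the window lie in $O(\sqrt N)$ fixed cells of length $\Delta$,
apart from an event which is negligible because $G_l\le N$. The cell at $E$
holds $O(|g(E+i\Delta)|)$ levels. Summing over cells and using the Schwarz
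inequality gives (P2).

In class (W), condition on $H_0$. A linear combination of finitely many
$(V_\alpha)_{jk}$ is a sum of independent terms. Because the eigenvector
components are small, the terms are uniformly small and the variance tends to
its GOE value. The central limit theorem gives (P1). For a unit vector $x$, the
variable $\langle x|V_\alpha|x\rangle$ is sub-Gaussian with a bounded constant,
and the standard net argument \cite{conc} gives the first line of
Eq.~\eqref{P3}. The element $(V_\alpha BV_\beta)_{jk}$ is a quadratic form in
independent variables, with Hilbert--Schmidt norm $O(\|B\|_{HS})$ and mean
$\frac12\delta_{\alpha\beta}\delta_{jk}\Tr B+O(\|B\|)$. The Hanson--Wright
inequality \cite{conc} gives the second line. In this class, both lines hold in
every $L^p$.

In class (F), the $V_\alpha$ are fixed traceless matrices conjugated by a common
Haar rotation, independent of $\Lambda$. They satisfy
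$\|V_\alpha\|\lesssim\sqrt N$ and
$\Tr V_\alpha V_\beta=N^2\delta_{\alpha\beta}/2$. Finitely many eigenvectors can
be represented as $\Gamma(\Gamma^T\Gamma)^{-1/2}$, where $\Gamma$ has standard
Gaussian entries and $\Gamma^T\Gamma/N\to1$. Combinations of matrix elements
thus reduce to centered Gaussian quadratic forms with the required variance and
operator norm $O(N^{-1/2})$, which gives (P1). Concentration on the sphere makes
$\langle x|V_\alpha|x\rangle$ sub-Gaussian, so the net argument applies again.
For $m\ne j,k$,
\begin{equation}
\overline{(V_\alpha)_{jm}(V_\beta)_{mk}}
=\frac{N^2\delta_{\alpha\beta}\delta_{jk}}{2(N-1)(N+2)},
\end{equation}
which gives the mean in Eq.~\eqref{P3} to within $O(\|B\|)$. The gradient of
$(V_\alpha BV_\beta)_{jk}$ on $SO(N)$ is at most a constant times
$\sqrt N(\|BV_\alpha|j\rangle\|+\|BV_\beta|k\rangle\|)$. The Poincar\'e
inequality on $SO(N)$ has constant $O(1/N)$ \cite{conc}, so the variance is
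$O(\|B\|_{HS}^2)$. This completes (P3).

\subhead{3.2 A Gaussian Reference Hamiltonian}

We shall compare each model with the Gaussian member of class (W) at $a=1/2$. Up
to a shift in energy, its scaled form is
\begin{equation}\label{ref}
\varepsilon^{-1}M_0+\sum_\alpha r_\alpha M_\alpha
=\frac{\sqrt{1+\varepsilon^2\br^2}}{\varepsilon}\;
\boldsymbol\omega\cdot{\bf M},\qquad\varepsilon=\frac\pi{\sqrt{2N}}.
\end{equation}
Here $M_0,\dots,M_d$ are independent with density proportional to
$e^{-\Tr M^2/2}$, and $\boldsymbol\omega$ is the unit vector along
$(1,\varepsilon\br)$. The law of the field $\boldsymbol\omega\cdot{\bf M}$ is
invariant under rotations of the sphere, as for the random planes of
Ref.~\cite{BKL}.

We need level repulsion bounds for this model which are uniform in $N$. All of
them remain valid if the window is shifted by a bounded number of levels. Take a
cluster of $j$ consecutive levels starting at $n$. Fix its center of mass and
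all other levels, and call these data the {\sl environment}. Let $s_k$ be the
other levels measured from the center, and put
\begin{equation}
\mu=\sum_ks_k^{-2},\qquad\sigma=\min(1,\min_k|s_k|).
\end{equation}
By the GOE joint density, the deviations of the $j$ levels from their center are
distributed as the eigenvalues of a traceless symmetric $j\times j$ matrix $F$,
with density
\begin{equation}\label{cond}
\kappa\,h(F),\qquad h(F)=e^{-\varepsilon^2\Tr F^2/2}\prod_k\det(1-F/s_k).
\end{equation}
Here $h$ is set to zero unless all $1-F/s_k$ are positive, and the normalization
$\kappa$ depends on the environment. The matrices $F$ form a space of dimension
$\nu=j(j+1)/2-1$.

Since $\Tr F=0$, the inequality of arithmetic and geometric means gives
$h\le1$. Since $\ln(1-y)\ge-y-y^2$ for $|y|\le1/2$, we have $h\ge e^{-j/4}$ when
$\|F\|^2(1+\mu)\le1/4$. Therefore
\begin{equation}\label{kap}
\kappa\lesssim(1+\mu)^{\nu/2}\Pr(\|F\|\le1\mid{\rm environment}).
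\end{equation}
For $t\le1$, the conditional probability of $\|F\|\le t$ is thus at most a
constant times $\min(1,t^2(1+\mu))^{\nu/2}$ times that of $\|F\|\le1$. When
$\|F\|\le1$ we also have $1+\mu\lesssim G_0/\sigma^2$. Hence
\begin{equation}\label{rec}
\Pr(\|F\|\le t)\lesssim t^\tau\;\overline{G_0^{\tau/2}\sigma^{-\tau}},
\qquad0<\tau\le\nu .
\end{equation}
Now $j\min_k|s_k|$ is at least the width of one of the two clusters of $j+1$
levels which contain ours. Suppose that such widths have bounded inverse moments
of every order below 5. For $j\ge3$ we have $\nu\ge5$, so Eq.~\eqref{rec}, (P2)
and H\"older's inequality give the same property for clusters of $j$ levels.

To start this downward induction we use Theorem 2 of Ref.~\cite{APSSS}: the
$j$th factorial moment of the number of levels in any interval of scaled length
$2t$ is $O(t^j)$. The number of $j$-clusters in the interval then has mean
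square $O(t^j)$. Cover the line by such intervals, spaced by $t$. The levels at
the ends of the window have medians $O(\sqrt N)$ and, by Gaussian concentration,
Gaussian tails on the scale $\sqrt N$. So the square roots of the probabilities
that the intervals meet the window have sum $O(\sqrt N/t)$. By the Schwarz
inequality, a cluster has width below $t$ with probability $O(t^{j/2-1})$, and
we may start at $j=12$. Descending to $j=3$, we find for a {\sl pair} of levels
\begin{equation}\label{sig}
\overline{\sigma^{-\tau}}\lesssim1\qquad(\tau<5).
\end{equation}
Eq.~\eqref{rec} with $j=\tau=2$ then shows that the mean inverse spacing is
bounded.

These bounds control a level along a whole path. Call level $n$
{\sl $L$-regular} if everywhere on $C$ it lies in $[-L,L]$ and is at least
$1/L$ from all other levels. The derivative of
$\varepsilon^{-1}\boldsymbol\omega\cdot{\bf M}$ along $C$ is independent of the
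matrix itself. Given the spectrum, the level velocities are therefore centered
Gaussians of variance at most one per unit length. The total variation of level
$n$ along $C$ has bounded mean. So does that of the logarithm of either adjacent
spacing, because the mean inverse spacing is bounded. The square root in
Eq.~\eqref{ref} moves the level by $O(1)$ at most. By Markov's inequality, for
every $\delta>0$ there is an $L$, independent of $N$, such that in the reference
model
\begin{equation}\label{reg}
\Pr(\mbox{level $n$ of $\cH$ is $L$-regular})\ge1-\delta .
\end{equation}

\subhead{3.3 Elimination of Distant Levels}

We return to a general model. The distant levels cannot be removed by a direct
norm estimate, since $\sum_{k\ne0}1/|e_k|$ diverges with $N$. We use instead a
triangular factorization. It is related to the Schrieffer--Wolff transformation
\cite{SW}, and to the separation of scales used for the two-dimensional Anderson
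Hamiltonian \cite{AC}.

Let $P_l$ project on the levels with $|e_k|\le2^l$, and put $\Pi_0=P_0$,
$\Pi_l=P_l-P_{l-1}$. Define
\begin{equation}
\begin{split}
X&=\sum_{l\ge1}\Lambda^{-1}\Pi_lV(\br)P_{l-1},\qquad
c_l=\sum_{|e_k|>2^l}\frac1{e_k},\\
W_l^{\alpha\beta}&=P_{l-1}\big(V_\alpha\Lambda^{-1}\Pi_lV_\beta
-\tfrac12\delta_{\alpha\beta}\Tr\Lambda^{-1}\Pi_l\big)P_{l-1},
\qquad W_0^{\alpha\beta}=0 .
\end{split}
\end{equation}
We have $V=\Lambda X+X^T\Lambda+\sum_l\Pi_lV\Pi_l$. Multiplying out
$X^T\Lambda X$ then gives the identity
\begin{equation}\label{fac}
\begin{split}
\cH&=(1+X)^T\Lambda(1+X)+S,\\
S&=\sum_l\Big[\Pi_l\big(V-\tfrac12\br^2c_l\big)\Pi_l
-\sum_{\alpha\beta}r_\alpha r_\beta W_l^{\alpha\beta}\Big].
\end{split}
\end{equation}
It also holds for complex $\br$, with $\br^2=\sum r_\alpha^2$.

We measure these terms with the weight $w=\sum_l2^{l/3}\Pi_l$ and the norms
\[
\|B\|_\pm=\|w^{\pm1}Bw^{\pm1}\|,\qquad\|B\|_w=\max(\|B\|,\|wBw^{-1}\|).
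\]
The size of shell $l$ is
\begin{equation}
z_l=2^{-2l/3}\Big(|c_l|+\sum_\alpha\|P_lV_\alpha P_l\|\Big)
+\sum_{\alpha\beta}\|W_l^{\alpha\beta}\|_- .
\end{equation}
Comparison with the real and imaginary parts of $(e_k-i2^l)^{-1}$ gives
$\Tr P_l\le2^{l+1}G_l$ and $|c_l|\le2G_l$. By (P2) and (P3), the bracket is
$O(2^{l/2})$ in $L^2$. We bound $\|W_l^{\alpha\beta}\|_-$ by a Hilbert--Schmidt
norm. By (P3), its conditional $L^2$ norm is at most a constant times
\[
\|\Lambda^{-1}\Pi_l\|_{HS}\,\Tr(w^{-2}P_{l-1})
\lesssim2^{-l/2}G_l^{1/2}\sum_{m<l}2^{m/3}G_m .
\]
Thus $\|z_l\|_{L^2}\lesssim2^{-l/6}$. With $Z_0=1+\sum_lz_l$ and
$\zeta_K=\sum_{l>K}z_l$, we obtain
\begin{equation}\label{mom}
\|Z_0\|_{L^2}\lesssim1,\qquad\|\zeta_K\|_{L^2}\lesssim2^{-K/6}.
\end{equation}
In class (W) the same argument works in every $L^p$.

By construction $\|S\|_-\le(|\br|+|\br|^2)Z_0$ and
$\|\Pi_lX\|_w\le2|\br|z_l$. Moreover $(\Pi_lX)(\Pi_mX)=0$ unless $l>m$. The
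geometric series for $U=(1+X)^{-1}$ is therefore bounded by
$\prod_l(1+2|\br|z_l)$, even if $X$ is large. We arrive at
\begin{equation}\label{T}
\begin{split}
T&\equiv U^T(\cH-E)U=\Lambda+Y,\qquad Y=U^T(S-E)U,\\
\|U\|_w&\le e^{2|\br|Z_0},\qquad
\|Y\|_-\le\|U\|_w^2\,(\|S\|_-+|E|).
\end{split}
\end{equation}

\subhead{3.4 The Universal Scaling Limit}

Let $\cH_K=P_K\cH P_K$ act on the range of $P_K$, and let
\begin{equation}
\cH'=\big(\cH_K-\tfrac12\br^2c_K\big)\oplus\Lambda(1-P_K).
\end{equation}
The shift $c_K$ depends on the model, but it does not affect the eigenvectors.
Eq.~\eqref{fac} holds for $\cH'$ with the sums in $X$ and $S$ stopped at $l=K$.
For bounded $Z_0$, $\br$ and $E$, it follows that
\begin{equation}\label{close}
\|U-U'\|_w+\|Y-Y'\|_-\lesssim\zeta_K .
\end{equation}

We first compare the eigenvectors for one realization. Suppose that $Z_0\le L$
and that level $n$ of $\cH$, with energy $E_n$, is $L$-regular. Constants in
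this argument depend only on $L$ and $C$. On the complex annulus
$1/(4L)\le|E-E_n|\le3/(4L)$ we have $\|T^{-1}\|\lesssim1$. To improve this to
the weighted norm, put $B=(2^m-\Lambda)P_m$. Since
$\|(\Lambda+B)^{-1}\|_+\le2^{1-m/3}$, a Neumann series shows that
$T_m=T+B$ satisfies $\|T_m^{-1}\|_+\le1$ for a sufficiently large fixed $m$. The
identity
\begin{equation}
T^{-1}=T_m^{-1}+T_m^{-1}BT_m^{-1}+T_m^{-1}BT^{-1}BT_m^{-1}
\end{equation}
now gives $\|T^{-1}\|_+\lesssim1$.

For small $\zeta_K$, Eq.~\eqref{close} implies that every matrix on the segment
from $T$ to $T'$ is invertible. At real $E$ in the annulus, Sylvester's law of
inertia then shows that $\cH$ and $\cH'$ have equally many levels below $E$. So
$\cH'$ has no level in the annulus and exactly one level surrounded by it, whose
label is $n$. This level is $2L$-regular (we take $L\ge1$). The resolvents
$UT^{-1}U^T$ and $U'T'^{-1}U'^T$ differ by $O(\zeta_K)$ on the annulus, and by
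contour integration so do the two eigenprojectors. The eigenvectors agree at
$\br=0$ and vary continuously, so their scalar product stays near $+1$. If $u_K$
is the overlap for the level of $\cH_K$ which starts at $e_0$, then for large
$K$
\begin{equation}\label{uu}
|u-u_K|\lesssim\zeta_K .
\end{equation}
The argument is unchanged if regularity is assumed for $\cH'$ and deduced for
$\cH$.

We can now pass to the limit. By (P1), for fixed $K$ the family $\cH_K$
converges in distribution to a family $\cH_K^\infty$, which is the same in all
models. It consists of the bulk GOE levels in $[-2^K,2^K]$, coupled by
independent GOE matrices. Fix $\delta>0$, and recall that $Z_0$ and $c_K$ have
bounded second moments. In the reference model, Eqs.~\eqref{reg} and
\eqref{mom} and the comparison above show that the level of $\cH_K$ is
$L'$-regular with probability at least $1-3\delta$. This holds for all large
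$K$, with $L'$ independent of $K$.

Regularity is a closed condition, so the same bound holds for $\cH_K^\infty$.
In any other model, the level of $\cH_K$ is then $2L'$-regular with probability
at least $1-4\delta$ for large $N$. Applying the comparison in the opposite
direction gives Eq.~\eqref{uu} in that model, outside an event of probability
$O(\delta)$. On regular families, $u_K$ is a continuous function of the
matrices. Hence, in the bounded Lipschitz metric on probability laws,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}
{\rm dist}\big({\rm law}(u),{\rm law}(u_K^\infty)\big)=0 .
\]
The laws of $u_K^\infty$ therefore form a Cauchy sequence, and we have our first
result.

{\sl For every piecewise smooth path $C$ in the scaled parameters, the weak
limit
\begin{equation}\label{univ}
P(u;C)=\lim_{N\to\infty}{\rm law}(u)=\lim_{K\to\infty}{\rm law}(u_K^\infty)
\end{equation}
exists and is the same for all models satisfying {\rm(P1)--(P3)}. These include
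classes {\rm(W)} and {\rm(F)} at every bulk energy. In particular, for a loop of
any size and shape, $f_N(C)$ tends to a universal value $f(C)$.}

The same limit holds for the Gaussian trigonometric Hamiltonian of
Refs.~\cite{MK,WA}. Its parameters are $O(N^{-1/2})$, so its nonlinear part is a
combination of $H_0$ and of GOE matrices independent of $H_0$, with coefficients
$O(1/N)$. In scaled units this part has bounded norm. After a scalar is
subtracted, its restriction to each fixed $P_K$ tends to zero. It therefore
tends to zero in $\|\cdot\|_-$, and can be included in $S$.

\head{4. Universal Density and Correlation of Diabolical Points}

Let $d=2$, and let $C$ be a simple loop bounding a region $\Omega$ of scaled
area $\tA$ and diameter $\ell\le1$. By Eq.~\eqref{univ} we may compute $f(C)$ in
the reference model. There the degeneracies are almost surely conical and avoid
$C$, so Eq.~\eqref{sign} applies. Give each of the $\cN$ enclosed points the
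weight
\begin{equation}
\chi(\cN)=\begin{cases}1/\cN,&\cN\ \mbox{odd},\\0,&\cN\ \mbox{even}.\end{cases}
\end{equation}
Then $f_N$ is the mean total weight. Because $\chi$ is bounded, we shall not
need higher moments of $\cN$.

We evaluate this mean by the weighted Kac--Rice formula \cite{AW}. A point
$\br_0\in\Omega$ can be moved to the origin by a rotation in Eq.~\eqref{ref}.
For large $N$, this maps $\Omega$ to a region $\Omega'$ of area $\tA+o(1)$
inside the disc $|\br|\le2\ell$. At a degeneracy, $\Lambda$ consists of a double
level, which we place at zero, and the environment $s_k$. Let $\cP$ project on
the double level, and let $\cQ=1-\cP$. The $V_\alpha$ are independent GOE
matrices, and
\begin{equation}
\cP V(\br)\cP={\bf t}\cdot\br+
\begin{pmatrix}(\sa\br)_1&(\sa\br)_2\\(\sa\br)_2&-(\sa\br)_1\end{pmatrix}.
\end{equation}
The vector ${\bf t}$ and the $2\times2$ matrix $\sa$ have independent Gaussian
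entries of variance $1/2$. We identify traceless symmetric $2\times2$ matrices
with 2-vectors in this way. The splitting of the pair then has density $\kappa$
at zero, by Eq.~\eqref{cond} with $j=2$, and its Jacobian is $|\det\sa|$, whose
mean is $1/2$. Let $\langle\cdot\rangle$ be the average over $\sa$ with the
normalized weight $2|\det\sa|$. The Kac--Rice formula reads
\begin{equation}\label{KR}
f_N(C)=\frac12\sum_{\rm pairs}\int_\Omega d^2r_0\;
\overline{\kappa\,\langle\chi(\cN)\rangle}\;(1+o(1)).
\end{equation}
The sum is over the pairs $(n-1,n)$ and $(n,n+1)$, which are treated
identically. The bar covers the environment and the other elements of the
$V_\alpha$.

To find the other degeneracies in $\Omega'$, we reduce the problem to two
levels. The Schur complement of $\cH-E$ on $\cP$ is
\begin{equation}\label{schur}
\cP V\cP-E-\Sigma(\br,E),\qquad
\Sigma=\cP V\cQ\,(\cQ\cH\cQ-E)^{-1}\cQ V\cP .
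\end{equation}
The self-energy $\Sigma$ does not depend on $\sa$, so we estimate it with
$\sa=0$ and define $Z_0$ accordingly. Since $\cP U=\cP$, the matrices $\cH-E$
and $T$ have the same Schur complement, and their $\cQ$ blocks are congruent.
Take complex $|\br|,|E|\le\eta_0=c\sigma/Z_0$, with $c$ a small constant.
Eq.~\eqref{T} gives $\|Y\|_-\le\sigma/4$, while
$\|(\cQ\Lambda\cQ)^{-1}\|_+\le2/\sigma$. By a Neumann series, $\cQ\cH\cQ-E$ is
invertible, and $\Sigma$ is analytic with $\|\Sigma\|\lesssim\sigma$. It
vanishes to second order at $\br=0$, so the Schwarz lemma gives
$\|\Sigma\|\lesssim Z_0^2|\br|^2/\sigma$.

Put $Z=c'Z_0^3/\sigma$, with $c'$ a large constant. For $|\br|\le1/Z$, the
numbers $1/Z$, $|{\bf t}\cdot\br|$ and $\|\Sigma\|$ are all at most $\eta_0/4$.
By Rouch\'e's theorem, the trace of Eq.~\eqref{schur} vanishes at a unique
energy $E(\br)$ in $|E|<\eta_0$. This energy is analytic in $\br$, real for real
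$\br$, and independent of $\sa$. Let $\Phi(\br)$ be the traceless part of
$\Sigma(\br,E(\br))$. Then $|\Phi|\le Z|\br|^2$. By Cauchy's estimates, its
second and third derivatives are $O(Z)$ and $O(Z^2)$ for $|\br|\le1/(2Z)$. Its
quadratic part is
\begin{equation}\label{q}
q(\br)=\sum_k\frac{(v_kv_k^T)_{\rm traceless}}{s_k},\qquad
v_k=\cP V(\br)|k\rangle .
\end{equation}

Suppose for now that $Z\ell$ is smaller than a suitable constant. Apart from a
set of $\sa$ of weight $O(Z^3\ell^3)$, we have $|\sa\br|\le1/Z$ throughout the
disc $|\br|\le2\ell$. The Schur complement is then positive at $E=-\eta_0$ and
negative at $E=\eta_0$, and no level of $\cQ\cH\cQ$ enters this interval. By
additivity of inertia, the interval contains the original pair of levels and no
other. The remaining degeneracies of level $n$ are thus the nonzero solutions in
$\Omega'$ of
\begin{equation}\label{zeros}
F(\br)\equiv\sa\br-\Phi(\br)=0 .
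\end{equation}
Let $\cN'$ be the number of these solutions. Since $1-\chi(1+\cN')=\cN'$ for
$\cN'=0,1$,
\begin{equation}\label{chi}
\langle\chi(\cN)\rangle=1-\langle\cN'\rangle
+O\big(\langle\cN'1_{\cN'\ge2}\rangle\big)+O(Z^3\ell^3).
\end{equation}

We count the solutions by a second use of the Kac--Rice formula, as is done for
pairs of phase singularities in random waves \cite{BD}. Here $\Phi$ is fixed and
only $\sa$ is random. Take the $x$ axis along $\br$, and write $r=|\br|$ and
$q=q(\br/r)$, so that $|q|\le Z$. Eq.~\eqref{zeros} fixes the first column of
$\sa$ to be $\Phi(\br)/r=rq+O(Z^2r^2)$. The second column $b$ is free. The
density of $F(\br)$ at zero is $e^{-|\Phi|^2/r^2}/(\pi r^2)$. Using
$\Phi_x=2rq+O(Z^2r^2)$ and $\Phi_y=O(Zr)$, the Jacobians at the two points are
\begin{equation}\label{jac}
\begin{split}
\det\sa&=r\,\big[\,q\wedge b+O(Z^2r(1+|b|))\,\big],\\
\det F'(\br)&=-r\,\big[\,q\wedge b+O(Z^2r(1+|b|))\,\big].
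\end{split}
\end{equation}
We multiply the density by $2|\det\sa|\,|\det F'|$ and average over $b$. The
mean of $(q\wedge b)^2$ is $|q|^2/2$, so
\begin{equation}\label{pair}
\langle\cN'\rangle=\frac1\pi\int_{\Omega'}|q(\br/r)|^2\,d^2r+O(Z^3\ell^3).
\end{equation}

If there is a further solution besides $0$ and $\br$, we claim that
\begin{equation}\label{third}
|q\wedge b|\lesssim Z^2\ell\,(1+|b|).
\end{equation}
This is immediate if $|b|\lesssim Z\ell$, so let $|b|$ exceed a large multiple
of $Z\ell$. On the square $|x|,|y|\le2\ell$ we have $F_x=O(Z\ell)$,
$F_y=b+O(Z\ell)$ and $F_{xx}=-2q+O(Z^2\ell)$. The function $b\cdot F$ increases
with $y$ and changes sign across the square. Its zero set is a graph $y(x)$,
with $y'=O(Z\ell/|b|)$ and $y''=O(Z/|b|)$. Along this graph,
\[
\frac{d^2}{dx^2}\,b\wedge F
=b\wedge(F_{xx}+2F_{xy}y'+F_{yy}y'^2+F_yy'')
=2\,q\wedge b+O\big(Z^2\ell(1+|b|)\big).
\]
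If $F$ has three zeros, Rolle's theorem makes this vanish somewhere, which
proves Eq.~\eqref{third}. Restricting the Kac--Rice integral to such $b$, and
using Eq.~\eqref{jac}, we get
$\langle\cN'1_{\cN'\ge2}\rangle=O(Z^4\ell^4)$.

Eqs.~\eqref{chi} and \eqref{pair} now give, for $2\le\theta<3$,
\begin{equation}\label{all}
\langle\chi(\cN)\rangle=1-\frac1\pi\int_{\Omega'}|q(\br/r)|^2\,d^2r
+O(Z^\theta\ell^\theta).
\end{equation}
This also holds when $Z\ell$ is not small, because $0\le\chi\le1$ and
$|q|\le Z$.

It remains to average Eq.~\eqref{all}. By Eq.~\eqref{kap} with $\nu=2$, the
weight $\kappa$ can be bounded by a constant times $1+\mu$ in the ordinary
ensemble, restricted to pairs whose spacing is at most 2. For such pairs
$1+\mu\lesssim G_0/\sigma^2$, and merging the pair at its center increases each
$G_l$ by at most a constant factor. All moments of $Z_0$ are therefore bounded,
as in Eq.~\eqref{mom}. Since $(1+\mu)Z^\theta\lesssim
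G_0Z_0^{3\theta}\sigma^{-2-\theta}$ and $2+\theta<5$, Eq.~\eqref{sig} gives
\begin{equation}\label{bounds}
\overline{\kappa Z^\theta}\lesssim1,\qquad\mbox{and likewise}\qquad
\overline{\kappa(1+\mu)^{\theta/2}}\lesssim1 .
\end{equation}
Given the environment, the terms in Eq.~\eqref{q} are independent and centered,
with lengths $|v_k|^2/(2|s_k|)$. For a unit vector $\br$, the mean of $|v_k|^4$
is 2, so that of $|q|^2$ is $\mu/2$. Each pair in Eq.~\eqref{KR} thus
contributes one half of
\begin{equation}\label{fN}
\overline\kappa\,\tA-\frac{\overline{\kappa\mu}}{2\pi}\,\tA^2
+O(\tA\ell^\theta)+o(1),
\end{equation}
where $o(1)$ refers to $N\to\infty$ for a fixed loop.

The same two averages govern the spacing distribution. For a pair with
half-spacing $\xi$, Eq.~\eqref{cond} gives
$h=e^{-\varepsilon^2\xi^2}\prod_k(1-\xi^2/s_k^2)_+$. With
$y=(\mu+\varepsilon^2)\xi^2$, we have
$|h-1+y|\le\min(y,y^2)\le y^{\theta/2}$. Integrating over the disc $\xi<s/2$ and
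using Eq.~\eqref{bounds}, the probability of a spacing below $s\le1$ is
\begin{equation}\label{IN}
I_N(s)=\frac\pi4\,\overline\kappa\,s^2-\frac\pi{32}\,\overline{\kappa\mu}\,s^4
+O(s^{2+\theta})+o(1).
\end{equation}
As $N\to\infty$, $I_N$ tends to the integrated Gaudin--Mehta distribution, whose
expansion is \cite{Mehta}
\begin{equation}
I(s)=\frac{\pi^2}{12}s^2-\frac{\pi^4}{240}s^4+O(s^5).
\end{equation}
The remainder in Eq.~\eqref{IN} is uniform in $N$. Taking $\theta>2$, we
conclude that $\overline\kappa\to\pi/3$ and
$\overline{\kappa\mu}\to2\pi^3/15$. Substitution in Eq.~\eqref{fN} gives our
second result.

{\sl For every $\theta<3$, and every simple plane loop of scaled area $\tA$ and
diameter $\ell\le1$, the universal fraction of states which change sign is
\begin{equation}\label{main}
f(C)=\frac\pi3\,\tA-\frac{\pi^2}{15}\,\tA^2+O(\tA\,\ell^\theta),
\end{equation}
where the constant in the remainder depends only on $\theta$.}

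For a loop of fixed shape, the three terms are of order $\ell^2$, $\ell^4$ and
$\ell^{2+\theta}$. Through fourth order in its size, then, the shape of the loop
does not matter. To this order $f(C)=I(2\sqrt{\tA/\pi})$: a sign change is as
likely as a level spacing smaller than the diameter of the disc of equal area.

The density defined in Ref.~\cite{MK} is the small loop limit
\begin{equation}
\rho=\lim_{\ell\to0}\frac{f(C)}{\tA}=\frac\pi3=1.047\ldots
\end{equation}
For Gaussian matrices this is the mean density of degeneracies calculated in
Ref.~\cite{WA}, counted for both neighbors of a level. What is new in the first
term is that it holds in all the ensembles of Section 3.1. The second term makes
a linear fit over finite loops underestimate $\rho$. For example, the two terms
give $f/\tA\approx0.94$ at $\tA=0.16$, which may explain why the fitted value in
Ref.~\cite{MK} lies below $\pi/3$.

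The second term also measures the clustering of diabolical points. Those of a
given pair of levels have mean density $\overline\kappa/2\to\pi/6$ in the
Gaussian model. The proof of Eq.~\eqref{all} applies equally with $1-\chi(\cN)$
replaced by $1_{\cN\ge2}$. It shows that, close to one such point, the
probability per unit area of finding another tends to
$\overline{\kappa\mu}/(2\pi\overline\kappa)\to\pi/5$. The pair correlation at
contact is therefore $6/5$, so these points attract weakly. Degeneracies with
the two different neighbors of a level exclude each other at this order, since
they require three close levels. This second effect dominates. Independent
points would give $f=(1-e^{-2\rho\tA})/2$, with $\pi^2/9$ in place of
$\pi^2/15$.

\head{5. Conclusions}

We have shown that the path dependent overlap distribution of Mitchell and
Kusnezov has a large $N$ limit, and that this limit is the same for Wigner
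ensembles and for a GOE matrix with fixed couplings. The proof uses only the
local statistics at one point of parameter space and moment bounds on the
distant levels and their couplings. It therefore applies to any other ensemble
for which (P1)--(P3) can be established. For small loops we have determined the
probability of a Berry's phase of $\pi$ through second order in the area, and
with it the short distance correlation of diabolical points.

Our results concern ensembles, and do not prove universality for an individual
chaotic Hamiltonian such as the Interacting Boson Model. We have also not
treated a non-Gaussian $H_0$ with fixed couplings, or proved that $f$ saturates
at $1/2$ for large loops. Finally, the accuracy of Eq.~\eqref{main} is limited by
near degeneracies of three levels. We expect these to produce a term of order
$\ell^5$ which depends on the shape of the loop, and it would be interesting to
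calculate it.

\end{document}
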